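\documentclass[11pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbf{Z}}
\newcommand{\bq}{\mathbf{Q}}
\newcommand{\bff}{\mathbf{F}}
\newcommand{\ba}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\sss}{\mathscr{S}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\gl}{\mathrm{GL}}
\newcommand{\gsp}{\mathrm{GSp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\TO}{\mathrm{TO}}
\newcommand{\bc}{\mathrm{bc}}
\newcommand{\ev}{\mathrm{ev}}
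\newcommand{\vol}{\mathrm{vol}}

\title[The zeta function of the supersingular locus]{Truncated Laurent series and the zeta function of the supersingular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the zeta function of the supersingular locus of the Siegel modular variety of level $N\geq 3$, in every dimension and in every characteristic prime to $N$. The number of rational points is an integral against a Plancherel measure, which we evaluate by duality and by truncation. Duality gives a mass formula which extends those of Deuring and of Ekedahl, Hashimoto and Ibukiyama. Truncation gives a recurrence in the dimension, independent of the field, whose solution lists the zeros and poles of the zeta function. We also treat unitary Shimura varieties of any signature at an inert prime, and we work out abelian varieties of dimension at most $4$ and the signature $(2,3)$.
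\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime number, let $g\geq 1$, and let $N\geq 3$ be prime to $p$. Let $\mathscr{A}_{g,N}$ be the moduli scheme over $\bff_{p}$ of principally polarized abelian varieties $(A,\lambda)$ of dimension $g$ with a symplectic similitude $(\bz/N)^{2g}\cong A[N]$. It has dimension $d=g(g+1)/2$. Let $\sss_{g,N}\subset \mathscr{A}_{g,N}$ be the locus where $A$ is supersingular. Li and Oort \cite{lo} have shown that it is equidimensional of dimension $\lfloor g^{2}/4\rfloor$, and they have counted its irreducible components.

The problem that we solve is to count the points of $\sss_{g,N}$ over all finite fields. It amounts (proposition \ref{points}) to the calculation, for all $m\geq 1$, of the mass
\begin{equation}\label{mass}
M(m)=\sum_{(A,\lambda)}\frac{1}{|\Aut(A,\lambda)|},
\end{equation}
where $(A,\lambda)$ runs through the principally polarized abelian varieties of dimension $g$ over $\bff_{p^{2m}}$ with Frobenius endomorphism $(-p)^{m}$. Up to a quadratic twist, these are the ones whose number of points attains the Weil bound.

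Two cases are classical. For $g=1$, the mass is $(p-1)/24$ by the formula of Eichler and Deuring \cite{d}. For $m=1$, we are counting the superspecial abelian varieties, and the formula of Ekedahl \cite{e} and Hashimoto--Ibukiyama \cite{hi} (see also \cite{y}) reads
\begin{equation}\label{ekedahl}
M(1)=v_{g}\prod_{i=1}^{g}\big(p^{i}+(-1)^{i}\big),\qquad v_{g}=\prod_{i=1}^{g}\frac{|\zeta(1-2i)|}{2}.
\end{equation}
For $g=2$, the supersingular locus is a configuration of projective lines \cite{ko}, from which $M(m)$ can be read off. For $g=3$, its components are images of ruled surfaces over a Fermat curve \cite{lo}, \cite{kyy}. The geometry then becomes much more complicated, and we know of no calculation of the zeta function in the literature for any $g\geq 4$. Here is what the answer looks like in small dimension.

\begin{thm}\label{examples}
Let $X=p^{m}$, and write $M(m)=v_{g}P(m)$. For $g=3$, we have
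$$
\frac{P(m)}{(p-1)(p^{3}-1)}=(p^{2}+1)\big(X^{4}-(-1)^{m}p(p-1)X^{3}\big)-(p^{5}-1)(X^{2}+1).
$$
For $g=4$, we have
\begin{align*}
\frac{P(m)}{(p-1)(p^{3}-1)}={}&(p+1)(p^{3}+1)X^{8}-\theta_{m}X^{6}\\
&+(p^{5}-1)(p^{7}+p^{6}-p^{5}+p^{4}-p^{3}+p^{2}-p-1)X^{4}\\
&+(p^{5}-1)(p^{7}-1)(X^{2}+1),
\end{align*}
where
$$
\theta_{m}=\begin{cases}
p^{10}+p^{9}+p^{7}+p^{6}+p^{5}-2p^{4}-p-2,&\text{if $m$ is odd};\\
2p^{8}+2p^{7}-p^{6}+2p^{5}-p^{3}-p^{2}-p-2,&\text{if $m$ is even}.
\end{cases}
$$
\end{thm}

In general, the mass is a single value of an orthogonal polynomial. The number of variables is given by the field, and the degree in each variable is the dimension $g$.

\begin{thm}\label{main mass}
Let $t=p^{-1}$ and $\omega=e^{\pi i/2m}$. For all $p$, $g$ and $m$, we have $M(m)=v_{g}P(m)$, with
\begin{align*}
P(m)&=(-p^{m})^{d}\int \prod_{i=1}^{g}\frac{(s_{i}^{m}+s_{i}^{-m})(1-s_{i})}{1-ts_{i}}\prod_{i<j}\frac{(1-s_{i}s_{j})(1-s_{i}/s_{j})}{(1-ts_{i}s_{j})(1-ts_{i}/s_{j})}\,ds\\
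&=(-1)^{gm}(-p^{m})^{d}\,K_{(g^{m})}(\omega,\omega^{3},\cdots,\omega^{2m-1};\,t,0).
\end{align*}
Here $ds$ is the Haar probability measure on the torus $|s_{1}|=\cdots=|s_{g}|=1$, and $K_{(g^{m})}$ is the Koornwinder polynomial of \S\ref{duality}, with parameters $(\alpha,\beta)=(t,-1)$.
\end{thm}

Neither expression shows how $P(m)$ varies with $m$, which is what the zeta function asks for. This is the content of our main result.

\begin{thm}\label{main zeta}
Let $n(u)$, $u\in\{\pm p^{j}\mid j\in \bz\}$, be the rational numbers, almost all zero, obtained from $g$ steps of the explicit recurrence in definition \ref{def rec}. Then
$$
P(m)=\sum_{u}n(u)u^{m},\quad \forall\,m\geq 1.
$$
Let $e$ be the order of $p$ in $(\bz/N)^{\times}/\{\pm1\}$. The zeta function of $\sss_{g,N}$ over $\bff_{p}$ is
$$
Z(\sss_{g,N},T)=\prod_{u}\big(1-u^{e}T^{2e}\big)^{-v_{g}|\gsp_{2g}(\bz/N)|\,n(u)/2e}.
$$
\end{thm}

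Theorems \ref{main mass} and \ref{main zeta} have analogues for the unitary Shimura varieties of any signature $(a,b)$ at an inert prime, see corollary \ref{closed formula} and theorem \ref{zeta general}. There we express the constant which replaces $v_{g}$ in terms of the superspecial mass. The geometry of these supersingular loci has been described for $a=1$ by Vollaard and Wedhorn \cite{vw}, and for $a=2$ by Howard and Pappas \cite{hp} and by Fox, Howard and Imai \cite{fhi}. In all the cases, our results give the multiplicities of the Frobenius eigenvalues in the alternating sum of the cohomology groups. They do not give the individual Betti numbers.

The proof makes no use of the irreducible components. By the method of Langlands and Kottwitz \cite{k2}, the mass is a twisted orbital integral at an element of central norm, and the base change fundamental lemma turns it into an integral against Macdonald's Plancherel measure. This first step only assembles known results. The idea of applying the fundamental lemma in this way belongs to Zhou and Zhu \cite{zz}, who study the leading term as the field grows in order to count the irreducible components of affine Deligne--Lusztig varieties. For certain compact unitary Shimura varieties at split primes, Kret \cite{kr} has counted the points of the basic stratum by means of the trace formula.

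It remains to evaluate the integral exactly. For fixed $m$, this is done by Mimachi's \emph{duality} \cite{mi}, and it gives theorem \ref{main mass}. The new step is a \emph{truncation} identity, which treats all the $m$ at once. We insert an auxiliary variable $y$ in the integral. Up to elementary factors, the passage from $g-1$ to $g$ then consists in multiplying a power series by $y^{m}+y^{-m}$, discarding the polar part and replacing $y$ by $ty$. The series which occur are sums of terms $y^{jm}R(y)$, with $R$ a rational function having only simple poles. The truncation affects only the term $j=0$, where it multiplies the partial fraction $(1-uy)^{-1}$ by $u^{m}$. Hence $m$ enters the calculation only through exponentials, and these are the eigenvalues of Frobenius.

\subsection*{Notations}

We treat two cases at the same time. The case (S) is the one above. In the case (U), we fix an imaginary quadratic field $\mathbf{k}$ in which $p$ is inert, an isomorphism $\mathcal{O}_{\mathbf{k}}/p\cong\bff_{p^{2}}$, and positive integers $a,b$ with $a+b=g$. Our principally polarized abelian varieties then carry an action of $\mathcal{O}_{\mathbf{k}}$, of signature $(a,b)$ on the Lie algebra, on which the Rosati involution is the conjugation. Isomorphisms have to respect this action, and $M(m)$ is again defined by (\ref{mass}). We use the following parameters.
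$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccccc}
 & r & d & t & \alpha & \beta\\ \hline
\text{(S)} & g & g(g+1)/2 & p^{-1} & p^{-1} & -1\\
\text{(U), $g$ even} & g/2 & ab & p^{-2} & p^{-1} & -1\\
\text{(U), $g$ odd} & (g-1)/2 & ab & p^{-2} & p^{-2} & -p^{-1}
\end{array}
$$

Let $\sss$ be the supersingular locus with level structure. In the case (S), it is $\sss_{g,N}$, and we put $\nu_{N}=|\gsp_{2g}(\bz/N)|$. In the case (U), it is a scheme over $\bff_{p^{2}}$. There we take as level structures all the isomorphisms $(\bz/N)^{2g}\cong A[N]$, and we put $\nu_{N}=|\gl_{2g}(\bz/N)|$.

Let $G$ be the group $\gsp_{2g}$ over $\bq_{p}$ in the case (S), and the unramified group of unitary similitudes in $g$ variables in the case (U). Its derived group is simply connected. Let $\mu$ be the minuscule cocharacter attached to the moduli problem. Let $L_{n}$ be the unramified extension of $\bq_{p}$ of degree $n$, let $\sigma$ be its Frobenius automorphism, and let $K_{n}=G(\mathcal{O}_{L_{n}})$. The Haar measure on $G(L_{n})$ gives volume $1$ to $K_{n}$. We write $N_{n}\delta=\delta\sigma(\delta)\cdots\sigma^{n-1}(\delta)$.

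Finally, $(x;q)_{k}=\prod_{i=0}^{k-1}(1-q^{i}x)$, and a sign $\pm$ in an exponent inside such a symbol means the product over both choices.

\section{Twisted orbital integrals and the supersingular locus}

\subsection{Rational points}

The level structure forces the Frobenius endomorphism to be a scalar.

\begin{prop}\label{points}
The set $\sss(\bff_{q})$ is empty unless $q=p^{2m}$ with $p^{m}\equiv\pm1 \pmod N$. In this case, we have
$$
|\sss(\bff_{q})|=\nu_{N}\cdot M(m).
$$
\end{prop}

\begin{proof}
Let $\pi$ be the Frobenius endomorphism of a point $A$ of $\sss(\bff_{q})$. It acts trivially on $A[N]$, so $(\pi-1)/N$ is an endomorphism, and $q\equiv 1\pmod N$ by the Weil pairing. Choose a prime power $\ell^{k}\geq 3$ dividing $N$. As $A$ is supersingular and $\pi$ is semisimple, the automorphism $\pi^{2}/q$ of $T_{\ell}A$ has finite order. It is congruent to $1$ modulo $\ell^{k}$, hence trivial by Minkowski's lemma. If both $\sqrt{q}$ and $-\sqrt{q}$ were eigenvalues of $\pi$, then $2\sqrt{q}/N$ would be an algebraic integer, which it is not. So $\pi$ has a single eigenvalue, necessarily rational. Thus $q=p^{2m}$ and $\pi=\pm p^{m}\equiv 1\pmod N$.

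Conversely, suppose that $p^{m}\equiv\pm1\pmod N$. The sign is unique as $N\geq 3$. An object whose Frobenius is the corresponding scalar $\pm p^{m}$ is supersingular, and it has $\nu_{N}$ level structures over $\bff_{q}$, on which its automorphism group acts freely. The quadratic twist exchanges the Frobenius endomorphisms $p^{m}$ and $-p^{m}$ and preserves the automorphism groups, so the mass is $M(m)$ for either sign.
\end{proof}

\subsection{Twisted orbital integrals}

Let $E$ be an elliptic curve over $\bff_{p^{2}}$ with Frobenius $-p$. In the case (U), we choose it with an action of $\mathcal{O}_{\mathbf{k}}$, which is possible because $p$ is inert. Let $A_{0}=E^{g}$ with the product polarization, the action being conjugated on $b$ of the factors in the case (U). The Frobenius operator on its Dieudonn\'e module can be written $\delta\sigma$, with
$$
\delta\in K_{2}\,\mu(p)K_{2},\qquad N_{2}\delta=-p.
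$$

Let $n=2m$ and $z=(-p)^{m}$, so that $N_{n}\delta=z$. Let $\phi_{m}$ be the characteristic function of $K_{n}\mu(p)K_{n}$. For $\delta'\in G(L_{n})$ with $N_{n}\delta'=z$, the twisted centralizer $G_{\delta'}$ is an inner form of $G$. We give it the Haar measure transferred from $G(\bq_{p})$, and we put
$$
\TO_{\delta'}(\phi)=\int_{G_{\delta'}(\bq_{p})\backslash G(L_{n})}\phi\big(h^{-1}\delta'\sigma(h)\big)\,dh.
$$
An element which commutes with $\delta\sigma$ commutes with $(\delta\sigma)^{2}=-p\sigma^{2}$, so it is defined over $L_{2}$. Hence the group $G_{\delta}$ and its measure are independent of $m$.

\begin{lem}\label{one class}
Every $\delta'\in K_{n}\mu(p)K_{n}$ with $N_{n}\delta'=z$ is $\sigma$-conjugate to $\delta$ in $G(L_{n})$.
\end{lem}

\begin{proof}
Both elements are basic as $z$ is central, and both have the class of $\mu$ as Kottwitz invariant. A basic class is determined by this invariant (\cite{k1}, \S5). So $\delta'=h^{-1}\delta\sigma(h)$ for a point $h$ of $G$ over the completed maximal unramified extension of $\bq_{p}$. Taking norms, we get $z=h^{-1}z\sigma^{n}(h)$, whence $h\in G(L_{n})$.
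\end{proof}

\begin{prop}\label{adelic}
There is a constant $C>0$, independent of $m$, such that $M(m)=C\cdot\TO_{\delta}(\phi_{m})$.
\end{prop}

\begin{proof}
By Tate's theorem, an abelian variety over $\bff_{p^{n}}$ with Frobenius $z$ is isogenous to a power of $E$, and all the endomorphisms of $E$ are defined over $\bff_{p^{2}}$. So the category of these varieties up to isogeny is independent of $m$. The same holds for the set of isogeny classes of our objects, the polarization being taken up to a positive rational scalar and the signature being left aside for the moment. We choose a representative over $\bff_{p^{2}}$ in each class.

Fix a class, and let $I$ be the algebraic group over $\bq$ of its self-quasi-isogenies. As in \cite{k2}, \S16, the objects in the class form the quotient groupoid
$$
I(\bq)\backslash\big(Y^{p}\times Y_{p}(m)\big).
$$
Here $Y^{p}$ is the set of lattices in the rational prime-to-$p$ Tate module which are self-dual up to a scalar, and $Y_{p}(m)$ is the set of Dieudonn\'e lattices over $\mathcal{O}_{L_{n}}$ with the same property. In the case (U), they have to be stable under $\mathcal{O}_{\mathbf{k}}$, and of signature $(a,b)$ at $p$. The set $Y^{p}$ is independent of $m$.

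Suppose that $Y_{p}(m)$ is non-empty for some $m$. By lemma \ref{one class}, the isocrystal of our class is isomorphic over $L_{n}$ to that of $A_{0}$, with its additional structures. The isomorphism commutes with the square $-p\sigma^{2}$ of the Frobenius operator, so it is defined over $L_{2}$. Hence, for every $m$,
$$
Y_{p}(m)=\big\{h\in G(L_{n})/K_{n}\,\big|\,h^{-1}\delta\sigma(h)\in K_{n}\mu(p)K_{n}\big\},
$$
and $I(\bq_{p})=G_{\delta}(\bq_{p})$ by Tate's theorem. Summing over the orbits of $I(\ba_{f})$, we find that the mass of the class is
$$
\vol\big(I(\bq)\backslash I(\ba_{f})\big)\sum_{y\in I(\ba_{f}^{p})\backslash Y^{p}}\vol\big(I(\ba_{f}^{p})_{y}\big)^{-1}\cdot\TO_{\delta}(\phi_{m}).
$$
Let $C$ be the sum of the factors in front of $\TO_{\delta}(\phi_{m})$ over all the classes having the isocrystal of $A_{0}$. It is finite and positive because $M(1)$ and $\TO_{\delta}(\phi_{1})$ are.
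\end{proof}

We need the base change fundamental lemma at a central element, where the stable orbital integral is just the value of the function. Let $\bc$ be the base change homomorphism from the spherical Hecke algebra of $G(L_{n})$ to that of $G(\bq_{p})$. On Satake transforms, it is induced by the map $\nu\mapsto\nu+\sigma\nu+\cdots+\sigma^{n-1}\nu$ on cocharacters.

\begin{thm}[Clozel \cite{cl}, Thm.\ 7.1 and Prop.\ 7.2; Labesse \cite{la}]\label{bcfl}
For any $\phi$ in the spherical Hecke algebra of $G(L_{n})$, we have
$$
\sum_{\delta'}\epsilon(G_{\delta'})\,\TO_{\delta'}(\phi)=(\bc\,\phi)(z),
$$
where $\delta'$ runs through the $\sigma$-conjugacy classes in $G(L_{n})$ of norm $z$, and $\epsilon(G_{\delta'})=\pm1$ is the Kottwitz sign.
\end{thm}

For $\phi=\phi_{m}$, only the class of $\delta$ contributes, by lemma \ref{one class}. Therefore
\begin{equation}\label{after bc}
M(m)=C\,\epsilon(G_{\delta})\cdot(\bc\,\phi_{m})(z).
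\end{equation}

\subsection{The Plancherel measure}

Let
$$
\psi(y)=\frac{1-y}{1-ty},\qquad \psi_{0}(y)=\frac{1-y^{2}}{(1-\alpha y)(1-\beta y)}.
$$
These rational functions have no pole on the closed unit disc. For $k\geq 0$ and $s=(s_{1},\cdots,s_{k})$ on the unit torus, let
$$
\Delta_{k}(s)=\prod_{i}\psi_{0}(s_{i})\prod_{i<j}\psi(s_{i}s_{j})\psi(s_{i}/s_{j}),\qquad
\kappa_{k}=\prod_{i=1}^{k}\frac{(1-t^{i})(1-\alpha\beta t^{i-1})}{2i(1-t)},
$$
and
$$
d\mu_{k}(s)=\kappa_{k}\,\Delta_{k}(s)\Delta_{k}(s^{-1})\,ds.
$$
This measure is invariant under the group $W_{k}$ generated by the permutations and the inversions of the variables. According to Macdonald \cite{m1}, it is the spherical Plancherel measure of $G$ when $k=r$. More precisely, identify with $\bz^{r}$ the cocharacter lattice of a maximal split torus of the derived group. If the Satake transform of a spherical function is a Laurent polynomial $F(s_{1},\cdots,s_{r})$, then the value of the function at $1$ is $\int F\,d\mu_{r}$.

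The average of $\Delta_{k}^{-1}$ over $W_{k}$ is the constant $\kappa_{k}$, by Macdonald's identity \cite{m1}, \cite{m2}. Consequently, for any continuous $W_{k}$-invariant function $F$,
\begin{equation}\label{half density}
\int F\,d\mu_{k}=\int F(s)\Delta_{k}(s)\,ds.
\end{equation}

\begin{defn}\label{def P}
For an indeterminate $c$, let
$$
E_{k}(m,c)=\int\prod_{i=1}^{k}(s_{i}^{m}+s_{i}^{-m}+c)\,d\mu_{k}(s).
$$
Let $\Lambda$ be the following linear form on the polynomials $F(c)$. In the case (S), $\Lambda F=F(0)$. In the case (U), $\Lambda F$ is the coefficient of $w^{a}$ in $w^{r}(1+w)^{g-2r}F(w+w^{-1})$. We put
$$
P(m)=(-p^{m})^{d}\,\Lambda E_{r}(m,c).
$$
\end{defn}

\begin{prop}\label{mass integral}
We have $P(1)\neq 0$, and $M(m)=v\cdot P(m)$ for all $m\geq 1$, with $v=M(1)/P(1)$.
\end{prop}

\begin{proof}
As $\mu$ is minuscule, the Satake transform of $\phi_{m}$ is $p^{md}\sum_{\nu}e^{\nu}$, where $\nu$ runs through the orbit of $\mu$ under the absolute Weyl group. Let $\nu_{0}$ be the cocharacter of the scalars, so that $z=\pm\nu_{0}(p)^{m}$. As $\sigma^{2}$ acts trivially on the cocharacters, the translate of $\bc\,\phi_{m}$ by $z$ has Satake transform
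$$
p^{md}\sum_{\nu}e^{m(\nu+\sigma\nu-\nu_{0})}.
$$

In the case (S), the cocharacters $2\nu-\nu_{0}$ are the vectors $(\pm1,\cdots,\pm1)\in\bz^{g}$, and the sum is $\prod_{i}(s_{i}^{m}+s_{i}^{-m})$.

In the case (U), identify $G$ with $\gl_{g}\times\mathbf{G}_{m}$ over $L_{2}$. Then $\nu=(\nu_{1},\cdots,\nu_{g};1)$ with $\nu_{i}\in\{0,1\}$ and $\sum_{i}\nu_{i}=a$, and $\sigma\nu=(1-\nu_{g},\cdots,1-\nu_{1};1)$. So $\nu+\sigma\nu-\nu_{0}$ is the vector $(\nu_{i}-\nu_{g+1-i})_{1\leq i\leq r}\in\bz^{r}$, and the sum is the coefficient of $w^{a}$ in
$$
(1+w)^{g-2r}\prod_{i=1}^{r}\big(1+w(s_{i}^{m}+s_{i}^{-m})+w^{2}\big).
$$
It is also the coefficient of $w^{b}$, so the convention for the signature plays no role.

In both cases we get $(\bc\,\phi_{m})(z)=(-1)^{d}P(m)$. We conclude by (\ref{after bc}), since $M(1)>0$.
\end{proof}

\section{Counting points by duality}\label{duality}

Let $0\leq q,\tau<1$. On the unit torus of dimension $k$, consider the density
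$$
D_{k}(s;q,\tau)=\prod_{i}\frac{(s_{i}^{\pm2};q)_{\infty}}{(\alpha s_{i}^{\pm1};q)_{\infty}(\beta s_{i}^{\pm1};q)_{\infty}}\prod_{i<j}\frac{(s_{i}^{\pm1}s_{j}^{\pm1};q)_{\infty}}{(\tau s_{i}^{\pm1}s_{j}^{\pm1};q)_{\infty}}.
$$
It is Koornwinder's density \cite{koo} with parameters $(\alpha,\beta,0,0)$. For a partition $\lambda$ with at most $k$ parts, the Koornwinder polynomial $K_{\lambda}(s;q,\tau)$ is the $W_{k}$-orbit sum of $s^{\lambda}$ minus its orthogonal projection to the span of the lower orbit sums, for the dominance order of type $BC$. In particular, $K_{0}=1$ and the other $K_{\lambda}$ have integral zero.

\begin{thm}[Mimachi \cite{mi}]\label{mimachi}
For generic parameters, we have
$$
\prod_{i=1}^{k}\prod_{j=1}^{m}(s_{i}+s_{i}^{-1}-y_{j}-y_{j}^{-1})=\sum_{\lambda\subset(m^{k})}(-1)^{|\tilde\lambda|}K_{\lambda}(s;q,\tau)\,K_{\tilde\lambda}(y;\tau,q),
$$
where $\tilde\lambda=(k-\lambda'_{m},\cdots,k-\lambda'_{1})$ and $\lambda'$ is the conjugate partition of $\lambda$.
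\end{thm}

As Mimachi observed, this gives an integral representation of the polynomials of rectangular shape. Our integral is a degenerate case of it.

\begin{cor}\label{closed formula}
Let $y_{1},\cdots,y_{m}$ be complex numbers such that
$$
s^{m}+s^{-m}+c=\prod_{j=1}^{m}(s+s^{-1}-y_{j}-y_{j}^{-1}).
$$
For $c=w+w^{-1}$, one can take the $m$-th roots of $-w$. Then
$$
E_{k}(m,c)=(-1)^{km}K_{(k^{m})}(y_{1},\cdots,y_{m};t,0).
$$
\end{cor}

\begin{proof}
Take $\tau=t$ in theorem \ref{mimachi}, and average over $s$ with respect to $D_{k}(s;q,t)$. Only the term $\lambda=0$ survives, and it equals $(-1)^{km}K_{(k^{m})}(y;t,q)$. Now let $q$ tend to $0$, and let the other parameters tend to our values inside the interval $(-1,1)$. The densities for $s$ and for $y$ stay bounded, and they converge almost everywhere to densities which are positive almost everywhere. So the averages and the orthogonal projections converge as well. It remains to notice that $D_{k}(s;0,t)=\Delta_{k}(s)\Delta_{k}(s^{-1})$, and that $\mu_{k}$ has total mass $1$ by (\ref{half density}), as $\Delta_{k}$ has constant term $1$.
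\end{proof}

\begin{proof}[Proof of theorem \ref{main mass}]
The first expression for $P(m)$ follows from (\ref{half density}), and the second one from corollary \ref{closed formula} with $c=0$ and $y_{j}=\omega^{2j-1}$. By proposition \ref{mass integral}, it is enough to show that $v=v_{g}$.

In one variable, the $K_{k}(y;t,0)$ are the Al-Salam--Chihara polynomials, with generating function (\cite{kls}, \S14.8)
$$
\sum_{k\geq 0}\frac{K_{k}(y;t,0)}{(t;t)_{k}}T^{k}=\frac{(\alpha T;t)_{\infty}(\beta T;t)_{\infty}}{(y^{\pm1}T;t)_{\infty}}.
$$
For $(\alpha,\beta)=(t,-1)$ and $y=\sqrt{-1}$, the right hand side is
$$
(1+T)\frac{(t^{2}T^{2};t^{2})_{\infty}}{(-T^{2};t^{2})_{\infty}}=(1+T)\sum_{j\geq 0}\frac{(-t^{2};t^{2})_{j}}{(t^{2};t^{2})_{j}}(-T^{2})^{j},
$$
by the $q$-binomial theorem. Hence
$$
E_{g}(1,0)=(-1)^{g+\lfloor g/2\rfloor}\prod_{i=1}^{g}\big(1+(-t)^{i}\big).
$$
The sign equals $(-1)^{d}$, so $P(1)=\prod_{i=1}^{g}(p^{i}+(-1)^{i})$. Comparing with (\ref{ekedahl}), we get $v=v_{g}$.
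\end{proof}

\section{Counting points by truncation}

\subsection{A recurrence in the number of variables}

Let $f$ be a Laurent polynomial with $f(y)=f(y^{-1})$. For $|y|<t^{-1}$, let
$$
\Phi_{k}(y;s)=\prod_{i=1}^{k}\psi(ys_{i})\psi(y/s_{i}),\qquad
U_{k}(y)=\psi_{0}(y)\int\Phi_{k}(y;s)\prod_{i=1}^{k}f(s_{i})\,d\mu_{k}(s).
$$
The function $U_{k}$ is holomorphic on the closed unit disc, and $U_{0}=\psi_{0}$. The integral that we want is $E_{k}=U_{k}(0)$. For a Laurent series $F$ in $y$, let $[F]_{0}$ be its constant term and $[F]_{+}$ the sum of its terms of positive degree. Let
$$
h(y)=\frac{(1-ty/\alpha)(1-ty/\beta)}{1-ty^{2}},\qquad \rho=\frac{\psi_{0}}{h},\qquad \gamma_{k}=(1-t^{-k})\Big(1-\frac{t^{1-k}}{\alpha\beta}\Big).
$$

\begin{prop}\label{truncation}
For $k\geq 1$, we have $E_{k}=[fU_{k-1}]_{0}$ and
\begin{equation}\label{trunc eq}
U_{k}(y)=t^{-k}E_{k}\,\psi_{0}(y)+\rho(y)\Big((1-t^{-k})E_{k}+\gamma_{k}\,[fU_{k-1}]_{+}(ty)\Big).
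\end{equation}
\end{prop}

The proof rests on a partial fraction expansion, of the kind used for the one-row Hall--Littlewood polynomials in \cite{m3}, III.2. The factor $h$ is chosen so that each residue cancels one half of the density in the corresponding variable.

\begin{proof}
Write $s=(s_{1},s')$. By definition,
\begin{equation}\label{factor}
\Delta_{k}(s)=\psi_{0}(s_{1})\,\Phi_{k-1}(s_{1};s')\,\Delta_{k-1}(s').
\end{equation}
Apply (\ref{half density}) to the variables $s$, and then backwards to the variables $s'$. We get $E_{k}=\int f(s_{1})U_{k-1}(s_{1})\,ds_{1}$, which is the first assertion.

For the second one, we use the identity
\begin{equation}\label{reflection}
\psi(x/t)\,\psi(x^{-1})=t^{-1}.
\end{equation}
If $ty^{2}=1$, it gives $\psi(ys_{i})\psi(y/s_{i})=t^{-1}$, hence $\Phi_{k}(y;s)=t^{-k}$. So, for generic $s$, the only poles of the rational function $h(y)\big(\Phi_{k}(y;s)-t^{-k}\big)$ are simple poles at $y=x/t$, where $x$ runs through $s_{1}^{\pm1},\cdots,s_{k}^{\pm1}$. The function is bounded at infinity and its value at $0$ is $1-t^{-k}$. Therefore
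\begin{equation}\label{partial fractions}
h(y)\big(\Phi_{k}(y;s)-t^{-k}\big)=1-t^{-k}+\sum_{x}\varpi_{x}(s)\,\frac{ty/x}{1-ty/x},
\end{equation}
where the $2k$ functions $\varpi_{x}$ are permuted transitively by $W_{k}$, and
$$
\varpi_{s_{1}}(s)=(1-t^{-1})\,h(s_{1}/t)\,\psi(s_{1}^{2}/t)\,\Phi_{k-1}(s_{1}/t;s').
$$
We have
$$
h(s_{1}/t)\,\psi(s_{1}^{2}/t)=\frac{(1-s_{1}/\alpha)(1-s_{1}/\beta)}{1-s_{1}^{2}}=\frac{-1}{\alpha\beta\,\psi_{0}(s_{1}^{-1})},
$$
and $\Phi_{k-1}(s_{1}/t;s')=t^{2-2k}\,\Phi_{k-1}(s_{1}^{-1};s')^{-1}$ by (\ref{reflection}). Together with (\ref{factor}), this gives
$$
\varpi_{s_{1}}(s)=\frac{(1-t)\,t^{1-2k}}{\alpha\beta}\cdot\frac{\Delta_{k-1}({s'}^{-1})}{\Delta_{k}(s^{-1})}.
$$
Using (\ref{factor}) again, and the value of $\kappa_{k}/\kappa_{k-1}$, we obtain
$$
\varpi_{s_{1}}(s)\,d\mu_{k}(s)=\frac{\gamma_{k}}{2k}\,\psi_{0}(s_{1})\,\Phi_{k-1}(s_{1};s')\,d\mu_{k-1}(s')\,ds_{1}.
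$$
In particular, each term of (\ref{partial fractions}) is integrable for small $y$. Multiply (\ref{partial fractions}) by $\prod_{i}f(s_{i})$ and integrate. By symmetry, the $2k$ terms of the sum contribute equally, so
$$
\frac{U_{k}(y)}{\rho(y)}-t^{-k}E_{k}\,h(y)=(1-t^{-k})E_{k}+\gamma_{k}\int f(s_{1})U_{k-1}(s_{1})\sum_{j\geq 1}(ty/s_{1})^{j}\,ds_{1}.
$$
The last integral is $[fU_{k-1}]_{+}(ty)$, and multiplication by $\rho(y)$ gives (\ref{trunc eq}).
\end{proof}

\subsection{Dependence on the field}

We now take $f=y^{m}+y^{-m}+c$, and we remove $m$ from the recurrence. The function $\rho$ is given by
$$
\frac{1-y^{2}/p}{(1-y/p)(1+y/p)},\qquad
\frac{(1-y)(1+y/p)}{(1-y/p)(1+y/p^{2})},\qquad
\frac{(1+y)(1-y/p)}{(1-y/p^{2})(1+y/p)}
$$
in the case (S), the case (U) with $g$ even and the case (U) with $g$ odd, respectively. It always has one positive and one negative pole, and they include the poles of $\psi_{0}$.

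Let $\Pi$ be the set of the numbers $t^{j}/y_{0}$, where $j\geq 0$ and $y_{0}$ is a pole of $\rho$. It is contained in the multiplicative group
$$
\Gamma=\{\pm p^{j}\mid j\in\bz\}.
$$
Let $\cv$ be the $\bq$-vector space with basis $1$ and $(1-uy)^{-1}$, $u\in\Pi$. It consists of the rational functions which are bounded at infinity and have at most simple poles, situated at points $u^{-1}$ with $u\in\Pi$.

\begin{lem}\label{stable space}
The space $\cv$ contains $\psi_{0}$ and is stable under $R(y)\mapsto\rho(y)R(ty)$.
\end{lem}

\begin{proof}
The poles of $R(ty)$ are of the form $t^{-j}y_{0}$ with $j\geq 1$. None of them is a pole of $\rho$, because the two poles of $\rho$ have opposite signs. So the product has only simple poles.
\end{proof}

Let $\mathcal{A}$ be the group algebra of $\Gamma$ over $\bq[c]$, with basis $[u]$, $u\in\Gamma$. For $m\geq 1$, let $\ev_{m}:\mathcal{A}\to\bq[c]$ be the homomorphism which sends $[u]$ to $u^{m}$. Let $\Theta$ be the $\mathcal{A}$-linear operator on $\mathcal{A}\otimes\cv$ defined by
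$$
\Theta(1)=0,\qquad\Theta\Big(\frac{1}{1-uy}\Big)=\frac{[u]}{1-uy}.
$$

\begin{defn}\label{def rec}
Let $R_{0,0}=\psi_{0}$, and $R_{0,j}=0$ for $j\geq 1$. For $k\geq 1$, we define $B_{k},R_{k,j}\in\mathcal{A}\otimes\cv$ and $\bE_{k}\in\mathcal{A}$ by
\begin{align*}
B_{k}&=\Theta R_{k-1,0}+cR_{k-1,0}+R_{k-1,1},\qquad \bE_{k}=B_{k}(0),\\
R_{k,0}(y)&=t^{-k}\bE_{k}\,\psi_{0}(y)+\rho(y)\Big((1-t^{-k})\bE_{k}+\gamma_{k}\big(B_{k}(ty)-\bE_{k}\big)\Big),\\
R_{k,j}(y)&=\gamma_{k}\,[t^{j}]\,\rho(y)\,\big(R_{k-1,j-1}+cR_{k-1,j}+R_{k-1,j+1}\big)(ty),\qquad j\geq 1.
\end{align*}
The rational numbers $n(u)$ are the coefficients of
$$
\bP=(-1)^{d}\,[p^{d}]\,\Lambda\bE_{r}=\sum_{u\in\Gamma}n(u)\,[u].
$$
\end{defn}

The definition makes sense by lemma \ref{stable space}. Each step is finite, since $R_{k,j}=0$ for $j>k$ and $R_{k,j}$ has at most $2k+2$ poles. The integer $m$ does not occur in it.

\begin{prop}\label{specialization}
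For all $m\geq 1$ and $k\geq 1$, we have
$$
E_{k}(m,c)=\ev_{m}(\bE_{k}),\qquad U_{k}(y)=\sum_{j=0}^{k}y^{jm}\,\ev_{m}(R_{k,j}).
$$
\end{prop}

\begin{proof}
The second formula is true for $k=0$, and we assume it for $k-1$. As $m\geq 1$, the part of non-negative degree of $y^{-m}$ is zero, and that of $y^{-m}(1-uy)^{-1}$ is $u^{m}(1-uy)^{-1}$. So, for any $R\in\mathcal{A}\otimes\cv$, the part of non-negative degree of $y^{-m}\ev_{m}(R)$ is $\ev_{m}(\Theta R)$. All the other terms of $fU_{k-1}$ are power series. Hence the part of non-negative degree of $fU_{k-1}$ is
$$
\ev_{m}(B_{k})+\sum_{j\geq 1}y^{jm}\,\ev_{m}\big(R_{k-1,j-1}+cR_{k-1,j}+R_{k-1,j+1}\big).
$$
Its constant term is $\ev_{m}(\bE_{k})$, which proves the first formula by proposition \ref{truncation}. Subtract this constant term and insert the result in (\ref{trunc eq}). The substitution of $ty$ for $y$ multiplies $y^{jm}$ by $t^{jm}=\ev_{m}[t^{j}]$, and we get the second formula.
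\end{proof}

\subsection{Application to the zeta function}

\begin{thm}\label{zeta general}
In the cases $\mathrm{(S)}$ and $\mathrm{(U)}$, we have
$$
M(m)=v\sum_{u\in\Gamma}n(u)\,u^{m},\quad\forall\,m\geq 1,
$$
with $v=M(1)/P(1)$. Let $e$ be the order of $p$ in $(\bz/N)^{\times}/\{\pm1\}$. The zeta function of $\sss$ over $\bff_{p^{2}}$ is
$$
\prod_{u\in\Gamma}\big(1-u^{e}T^{e}\big)^{-v\,\nu_{N}\,n(u)/e}.
$$
\end{thm}

\begin{proof}
By definition \ref{def P} and proposition \ref{specialization}, we have $P(m)=\ev_{m}(\bP)$. The first assertion follows from proposition \ref{mass integral}. By proposition \ref{points}, the logarithm of the zeta function is
$$
\sum_{l\geq 1}\nu_{N}M(el)\frac{T^{el}}{el}=\frac{v\,\nu_{N}}{e}\sum_{u}n(u)\sum_{l\geq 1}\frac{(u^{e}T^{e})^{l}}{l},
$$
whence the second one.
\end{proof}

In the case (S), we have seen that $v=v_{g}$. As $\sss_{g,N}$ has no point over the extensions of $\bff_{p}$ of odd degree, the logarithm of its zeta function over $\bff_{p}$ is obtained from the above one by replacing $T$ with $T^{2}$ and dividing by $2$. This proves theorem \ref{main zeta}.

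\section{Calculations for the Siegel case, $g\leq 4$}

We take $c=0$, and we write $x=[p^{-1}]$ and $\eta=[-1]$. We have $\gamma_{k}=1-p^{2k}$. For $R\in\mathcal{A}\otimes\cv$, let $\langle R\rangle_{u}$ be the coefficient of $(1-uy)^{-1}$ in $R$. Taking residues in definition \ref{def rec}, we get
\begin{align*}
\langle R_{k,0}\rangle_{\pm t}&=\frac{\gamma_{k}(1-p)}{2}\Big(B_{k}(\pm1)-\frac{\bE_{k}}{1\mp t^{k}}\Big),\\
\langle R_{k,0}\rangle_{\pm t^{j+1}}&=\gamma_{k}\,\frac{1-p^{2j+1}}{1-p^{2j}}\,\langle B_{k}\rangle_{\pm t^{j}},\qquad j\geq 1,\\
\bE_{k+1}&=\sum_{u}[u]\,\langle R_{k,0}\rangle_{u}+R_{k,1}(0).
\end{align*}

\subsection{Curves and surfaces}

As $\psi_{0}=p+(1-p)(1-ty)^{-1}$, we have $\bE_{1}=(1-p)x$. So $P(m)=p-1$ for $g=1$, as it should be. The first step of the recurrence gives
$$
R_{1,0}=(1-p)\,x\,\frac{1-py}{1-t^{2}y},\qquad R_{1,1}=(1-p^{2})\,x\,\frac{1-ty^{2}}{(1+ty)(1-t^{2}y)}.
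$$
Hence $\bE_{2}=(1-p^{2})x+(1-p)(1-p^{3})x^{3}$. For $g=2$, we find
$$
P(m)=(p^{2}-1)(p^{2m}-p^{2})+(p-1)(p^{2}+1).
$$
This agrees with the description in \cite{ko}: the first term counts the points of the projective lines which are not superspecial, and the second one counts the superspecial points.

\subsection{Threefolds}

The non-zero polar coefficients of $R_{2,0}$ are as follows.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l}
u&\langle R_{2,0}\rangle_{u}\\ \hline
t&p^{2}(1-p)^{2}(1+p^{2})\,x\\
-t^{2}&p(1-p)^{2}(1+p^{2})(1-p^{3})\,x\\
t^{3}&(1-p)(1-p^{3})(1-p^{5})\,(x+x^{3})
\end{array}
$$
Moreover,
$$
R_{2,1}=(1-p)(1-p^{4})\,x^{2}\,\frac{(1-y)(1-ty^{2})}{(1-t^{3}y)(1-t^{2}y^{2})}.
$$
It follows that
$$
\bE_{3}=(1-p)(1-p^{3})\Big((1+p^{2})x^{2}+p(1-p)(1+p^{2})\eta x^{3}+(1-p^{5})(x^{4}+x^{6})\Big).
$$
Multiplying by $x^{-6}$ and applying $\ev_{m}$, we get the first formula of theorem \ref{examples}.

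\subsection{Fourfolds}

From $B_{3}=\Theta R_{2,0}+R_{2,1}$, we obtain the polar coefficients of $R_{3,0}$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l}
u&\langle R_{3,0}\rangle_{u}\\ \hline
t&\frac12p^{3}(1-p)^{2}(1-p^{2})(1-p^{6})\,\eta x^{3}\\
-t&-\frac12p^{3}(1-p)^{2}(1+p^{2})(1-p^{3})^{2}\,\eta x^{3}\\
t^{2}&\frac12p^{2}(1-p)(1+p^{2})(1-p^{3})(1-p^{6})\,x^{2}\\
-t^{2}&\frac12p^{2}(1-p)(1-p^{2})(1-p^{3})(1-p^{6})\,x^{2}\\
-t^{3}&p(1-p)(1-p^{3})(1-p^{5})(1-p^{6})(1+p)^{-1}\,\eta x^{3}\\
t^{4}&(1-p)(1-p^{3})(1-p^{5})(1-p^{7})\,(x^{2}+x^{4}+x^{6})
\end{array}
$$
We also have $R_{3,1}(0)=\gamma_{3}(x\bE_{2}+\gamma_{1}\gamma_{2}x^{4})$. Adding up, we find
\begin{align*}
\frac{\bE_{4}}{(1-p)(1-p^{3})}={}&(1+p)(1+p^{3})\Big(x^{2}+\tfrac12p^{2}(1-p^{2})^{2}\,\eta x^{4}\Big)\\
&+\tfrac12\big(4+2p+p^{2}+p^{3}+2p^{4}-3p^{5}-3p^{7}-2p^{8}-p^{9}-p^{10}\big)x^{4}\\
&+(1-p^{5})(1+p-p^{2}+p^{3}-p^{4}+p^{5}-p^{6}-p^{7})\,x^{6}\\
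&+(1-p^{5})(1-p^{7})(x^{8}+x^{10}).
\end{align*}
Multiplying by $x^{-10}$ and applying $\ev_{m}$, we get the second formula of theorem \ref{examples}.

\begin{rem}
For $m=1$, both formulas of theorem \ref{examples} collapse to the product (\ref{ekedahl}). The leading coefficients of $P(m)$, namely $(p-1)(p^{2}+1)(p^{3}-1)$ and $(p^{2}-1)(p^{6}-1)$, agree with the count of the irreducible components in \cite{lo}.
\end{rem}

\section{Calculations for the unitary case, signature $(2,3)$}

Here $r=2$, $d=6$ and $\gamma_{1}=(1-p^{2})(1+p^{3})$. Let $\xi=[-p^{-1}]$. We have
$$
\psi_{0}=p^{3}+\frac{D_{1}}{1+y/p}+\frac{D_{2}}{1-y/p^{2}},\qquad D_{1}=p(1-p),\quad D_{2}=(1-p)(1+p^{2}),
$$
so $\bE_{1}=c+D_{1}\xi+D_{2}\xi^{2}$. The polar coefficients of $R_{1,0}$ are as follows.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l}
u&\langle R_{1,0}\rangle_{u}\\ \hline
-p^{-1}&p^{2}D_{1}\,(c-D_{1}\xi+D_{2}\xi^{2})\\
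p^{-2}&p(1-p+p^{2})D_{2}\,(pc+D_{1}\xi)\\
-p^{-3}&(1-p+p^{2})(1+p^{2})(1-p^{3})D_{1}\,(c+\xi)\\
p^{-4}&(1-p^{3})(1+p^{4})D_{2}\,(c+\xi^{2})
\end{array}
$$
By definition \ref{def rec},
$$
\bE_{2}=\sum_{u}[u]\,\langle R_{1,0}\rangle_{u}+c\,\bE_{1}+\gamma_{1}\xi^{2}.
$$
The linear form $\Lambda$ sends $1,c,c^{2}$ to $1,1,2$, and we obtain:

\begin{thm}
Let $(a,b)=(2,3)$ and $z=(-p)^{m}$. Then $M(m)=M(1)P(m)/P(1)$, with
\begin{align*}
P(m)={}&2z^{6}-p(p-1)(p^{2}+1)z^{5}-(p-1)(p^{6}+2p^{4}+2p^{2}+p+2)z^{4}\\
&+p(p-1)(p^{2}+1)(p^{5}-1)z^{3}\\
&+(p-1)(p^{2}+1)(p^{3}-1)\big((p^{4}+p^{3}-p^{2}+p+1)z^{2}+p^{4}+1\big).
\end{align*}
\end{thm}

\end{document}
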